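\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the H\"older continuity of Oseledets subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Bufetov and Filip proved that the Oseledets subspaces of a
H\"older cocycle over a Lipschitz map are H\"older continuous on compact
sets of nearly full measure. We derive their theorem, for the filtration
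and the splitting at once, by summing one telescoping series. For a
$\nu$-H\"older cocycle the proof gives every exponent up to $\nu$ that is
smaller than the Lyapunov gap divided by the logarithm of the Lipschitz
constant of the base. An example shows that this threshold cannot be
raised.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Multiplicative Ergodic Theorem \cite{Os} attaches to almost every
orbit of a linear cocycle a family of subspaces, sorted by the exponential
rate at which their vectors grow. It promises only that these subspaces
are measurable functions of the base point.

More is true for regular data. Brin \cite{Br} proved that the stable
subspace of a $C^{1+\alpha}$ diffeomorphism is H\"older continuous on
regular sets; see also \cite[Section 5.3]{BP}. Ara\'ujo, Bufetov and Filip
\cite{ABF} obtained this for every Oseledets subspace of a H\"older cocycle
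over a Lipschitz map. Dragi\v cevi\'c and Froyland \cite{DF} and Luo and
Zhao \cite{LZ} extended their theorem to non-invertible matrices and to
operators on Hilbert and Banach spaces.

These proofs build on Brin's plan. One first bounds the H\"older constants
of the iterates $A^n$. One then compares the slow subspaces at $x$ and $y$
by means of cones, at a time $n$ tuned to $d(x,y)$. This reaches only the
forward and backward filtrations, so a third step isolates a single
Oseledets subspace. That step is a conjugation by a graph map in
\cite[Lemma 2.3]{ABF} and \cite{LZ}, an intersection in the Grassmannian in
\cite[Lemma 5.4]{ABF}, and a passage to the adjoint cocycle in \cite{DF}.

Here one identity replaces all three steps. If $P_1,\dots,P_k$ are the
Oseledets projections, ordered by increasing exponent, then for $i<j$
\begin{equation}\label{eq:series}
 P_j(x)P_i(y)=\sum_{n\ge0}P_j(x)A^{n+1}(x)^{-1}
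 \big[A(f^nx)-A(f^ny)\big]A^n(y)P_i(y).
\end{equation}
For $i>j$ one sums over $n<0$ and changes the sign. The outer factors
together decay at the rate of the Lyapunov gap, and the bracket involves
only the generator $A$. We need no estimate on $A^n(x)-A^n(y)$, no choice
of time, and no control of angles or constants along the orbit.

The ingredients are classical. Formula \eqref{eq:series} is a case of
variation of constants, as used for the roughness of exponential
dichotomies \cite{Co}; see \cite{DZZ} for H\"older dependence of tempered
dichotomies on a parameter. The same telescoping of $A^n(x)^{-1}A^n(y)$
constructs stable holonomies, for $x$ and $y$ on one stable leaf
\cite{BGV,ASV}. The threshold we find for the exponent is the nonuniform
analogue of the one in the H\"older section theorem \cite{PSW}. Our
contribution is the observation that, with a projection at each end, the
series converges for any two regular points and proves the whole theorem.

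The results are stated below. Section~\ref{sec:prelim} defines the regular
blocks and states two lemmas, Section~\ref{sec:holder} deduces the main
theorem, and Section~\ref{sec:lemmata} proves the lemmas.
Section~\ref{sec:bundles} treats flows and vector bundles, and
Section~\ref{sec:examples} gives two examples. We do not revisit the
applications to the Kontsevich--Zorich cocycle made in \cite{ABF}.

\subsection{The multiplicative ergodic theorem}

Let $(M,d)$ be a metric space and let $f:M\to M$ preserve a Borel
probability measure $\mu$. We take $\mu$ to be tight, so that Borel sets are
approximated from inside by compact sets. This is automatic when $M$ is
complete and separable, and conclusion (1) of Theorem~\ref{thm:main} cannot
hold without it. Norms are Euclidean and $*$ denotes the adjoint. All
arguments apply unchanged to complex matrices.

Let $A:M\to\GL(N,\RR)$ be measurable, with
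\begin{equation}\label{eq:int}
 \log^+\|A\|,\ \log^+\|A^{-1}\|\in L^1(\mu).
\end{equation}
Define $A^n(x)$ by $A^0(x)=\mathrm{Id}$ and $A^{n+1}(x)=A(f^nx)A^n(x)$, for
$n\ge0$ in general and for $n\in\ZZ$ if $f$ is invertible. The only result
we quote in proving Theorem~\ref{thm:main} is the theorem of Oseledets, in
its usual form \cite[Theorems 3.4.1 and 3.4.11]{Ar}. For almost every $x$
the following hold.

\begin{enumerate}
\item[(O1)] The limit
$\Psi(x)=\lim_{n\to+\infty}\big(A^n(x)^*A^n(x)\big)^{1/2n}$ exists and is
positive definite. Let $e^{\chi_1}<\dots<e^{\chi_k}$ be its eigenvalues and
$U^1_x,\dots,U^k_x$ its eigenspaces. Put
$F^i_x=U^1_x\oplus\dots\oplus U^i_x$ and $F^0_x=\{0\}$. Then
\[
 \lim_{n\to+\infty}\frac1n\log\|A^n(x)v\|=\chi_i
 \quad\text{for } v\in F^i_x\setminus F^{i-1}_x.
\]
\item[(O2)] If $f$ is invertible, there is a splitting
$\RR^N=E^1_x\oplus\dots\oplus E^k_x$ with
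\[
 \lim_{n\to\pm\infty}\frac1n\log\|A^n(x)v\|=\chi_i
 \quad\text{for } v\in E^i_x\setminus\{0\}.
\]
\end{enumerate}
All these objects are measurable in $x$. If $\mu$ is ergodic, then $k$ and
the Lyapunov exponents $\chi_i$ are constant. The case $k=1$ is trivial for
our purposes, so we assume $k\ge2$ and write
$\epsilon_0=\min_i(\chi_{i+1}-\chi_i)$.

A sum of vectors with distinct growth rates grows at the largest of these
rates. Hence (O2) gives $F^i_x=E^1_x\oplus\dots\oplus E^i_x$. It also shows
that the \emph{backward cocycle} $(A^{-n})_{n\ge0}$ over $f^{-1}$ has
exponents $-\chi_i$, with filtration formed by the spaces
$E^i_x\oplus\dots\oplus E^k_x$.

\subsection{Statement of the results}

As in \cite{ABF}, the distance between two subspaces is
\[
 \dist(E,F)=\max\Big\{\sup_{v\in E,\,\|v\|=1}\dist(v,F),\
 \sup_{v\in F,\,\|v\|=1}\dist(v,E)\Big\}.
\]

\begin{maintheorem}\label{thm:main}
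Let $f$ be $L$-Lipschitz, with $L>1$, and let $\mu$ be ergodic. Suppose
that $A$ satisfies \eqref{eq:int} and, for some $H,\nu>0$,
\[
 \|A(x)-A(y)\|\le H\,d(x,y)^\nu\quad\text{for all }x,y\in M.
\]
Choose any $\omega_1,\dots,\omega_k\in(0,1]$ such that
\begin{equation}\label{eq:omega}
 \nu\omega_i\log L<|\chi_i-\chi_j|\quad\text{for all }j\ne i.
\end{equation}
Then each $\epsilon>0$ admits a compact set $\Lambda_\epsilon$ and a
constant $C$ with
\begin{enumerate}
\item $\mu(\Lambda_\epsilon)\ge1-\epsilon$;
\item $\dist(F^i_x,F^i_y)\le C\,d(x,y)^{\nu\omega_i}$ for all $i$ and all
$x,y\in\Lambda_\epsilon$.
\end{enumerate}
If $f$ has an inverse that is also $L$-Lipschitz, we can require as well
\begin{enumerate}
\item[(3)] $\dist(E^i_x,E^i_y)\le C\,d(x,y)^{\nu\omega_i}$ for all $i$ and
all $x,y\in\Lambda_\epsilon$.
\end{enumerate}
\end{maintheorem}

This is \cite[Theorem 1]{ABF}, with explicit exponents and without the
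restriction to nearby points.

\begin{remark}
Two points left implicit in that statement are spelled out here.

(a) One may take $\omega_i=\min\{1/2,\epsilon_0/(2\nu\log L)\}$, and omit
$\nu$ from this formula when $\nu\le1$. So for a given base map the
$\omega_i$ depend only on the Lyapunov spectrum. The dependence on $L$,
which is also present in the proof in \cite{ABF}, cannot be removed
(Example~\ref{ex:sharp}).

(b) In (3), invertibility has to mean that the inverse is Lipschitz. The
proof in \cite{ABF} uses this when it estimates negative iterates, and
\cite{LZ} assumes it explicitly. Without it (3) is false
(Example~\ref{ex:inverse}).
\end{remark}

\subsubsection{The case of flows}

Let $A(x,t)$ be a measurable cocycle over a measurable flow $\varphi_t$,
so that $A(x,t+s)=A(\varphi_tx,s)A(x,t)$.

\begin{maincorollary}\label{cor:flow}
Let $\mu$ be invariant and ergodic for the flow. Suppose that
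$\varphi_{\pm1}$ are $L$-Lipschitz, that $A(\cdot,1)$ is $\nu$-H\"older,
and that $\sup_{|t|\le1}\log^+\|A(\cdot,t)\|$ is integrable. Then
conclusions (1)--(3) of Theorem~\ref{thm:main} hold for the Oseledets
subspaces of the flow.
\end{maincorollary}

\subsubsection{The case of vector bundle automorphisms}

The automorphisms called admissible in \cite{ABF} come with a partition of
$M$ into pieces over which the bundle is trivial. Fixing a chart on each
piece gives a measurable matrix cocycle $A$. Admissibility then provides
constants $K\ge1$ and $0<\xi<1$, and for almost every $x$ a number
$c(x)>0$, such that for $n\ge1$
\begin{equation}\label{eq:adm}
 \|A^n(x)-A^n(y)\|\le K^{|n|}d(x,y)^\nu
 \quad\text{whenever}\quad d(x,y)<c(x)\xi^{|n|}.
\end{equation}
Integrability and growth rates now refer to a measurable family of norms
on the fibres. By John's ellipsoid theorem, these norms are within a factor
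$\sqrt N$ of norms $\|S(x)\,\cdot\,\|$, with $S:M\to\GL(N,\RR)$
measurable. Thus it is $\tilde A(x)=S(fx)A(x)S(x)^{-1}$ that satisfies
\eqref{eq:int}, and the Oseledets subspaces of $A$ are the images under
$S(x)^{-1}$ of those of $\tilde A$.

\begin{maintheorem}\label{thm:bundle}
Let $\mu$ be ergodic, let $A$ satisfy \eqref{eq:adm} for $n\ge1$, and let
$\tilde A$ satisfy \eqref{eq:int}. There is $\alpha>0$, depending only on
$K$, $\xi$, $\nu$ and the Lyapunov exponents, with the following property.
Each $\epsilon>0$ admits a compact set $\Lambda_\epsilon$ of measure at
least $1-\epsilon$, a constant $C$ and radii $\delta(x)>0$ such that
\[
 \dist(F^i_x,F^i_y)\le C\,d(x,y)^\alpha
 \quad\text{for } x,y\in\Lambda_\epsilon \text{ with } d(x,y)<\delta(x).
\]
If $f$ is invertible and \eqref{eq:adm} also holds for $n\le-1$, the same
is true of the spaces $E^i_x$.
\end{maintheorem}

Automorphisms covering a flow reduce to this case through the time-one
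map.

\section{Preliminary results and definitions}\label{sec:prelim}

\subsection{Regular blocks}

We treat two settings together.
\begin{itemize}
\item In the \emph{one-sided} setting, $\TT=\{0,1,2,\dots\}$ and $P_i(x)$
is the orthogonal projection onto $U^i_x$.
\item In the \emph{two-sided} setting, $f$ is invertible, $\TT=\ZZ$ and
$P_i(x)$ is the projection onto $E^i_x$ along the other spaces $E^j_x$.
\end{itemize}
In both, $\sum_iP_i(x)=\mathrm{Id}$, the ranges of $P_1(x),\dots,P_i(x)$
span $F^i_x$, and $P_i(x)$ vanishes on $F^{i-1}_x$.

For $\eta>0$ and $\ell\ge1$, the \emph{regular block} $\Lambda^\ell_\eta$
is the measurable set of points $x$ at which the projections are defined
and, for all $i$ and all $n\in\TT$,
\begin{equation}\label{eq:block}
 \|A^n(x)P_i(x)\|\le\ell e^{n\chi_i+\eta|n|},\qquad
 \|P_i(x)A^n(x)^{-1}\|\le\ell e^{-n\chi_i+\eta|n|}.
\end{equation}

The first lemma is classical Lyapunov regularity. It uses neither the
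Lipschitz nor the H\"older hypothesis.

\begin{lemma}\label{le:blocks}
For each $\eta>0$, we have $\mu(\Lambda^\ell_\eta)\to1$ as $\ell\to\infty$.
\end{lemma}

\subsection{The H\"older estimate for products of projections}

\begin{lemma}\label{le:key}
Let $A$ be $\nu$-H\"older with constant $H$, and let $f^n$ be
$L^{|n|}$-Lipschitz for all $n\in\TT$. Let $i<j$ in the one-sided setting,
or $i\ne j$ in the two-sided setting. If $\omega\in(0,1]$ satisfies
$\nu\omega\log L+2\eta<|\chi_i-\chi_j|$, then there is a constant $C$ with
\[
 \|P_j(x)P_i(y)\|\le C\,d(x,y)^{\nu\omega}
 \quad\text{for all }x,y\in\Lambda^\ell_\eta.
\]
\end{lemma}

\section{H\"older continuity on regular blocks}\label{sec:holder}

We now deduce Theorem~\ref{thm:main}. Use the two-sided setting if $f$ has
an $L$-Lipschitz inverse, and the one-sided setting otherwise. By
\eqref{eq:omega} there is $\eta>0$ with
$\nu\omega_i\log L+2\eta<|\chi_i-\chi_j|$ for all $i\ne j$. By
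Lemma~\ref{le:blocks}, some block $\Lambda^\ell_\eta$ contains a compact set
$\Lambda_\epsilon$ of measure at least $1-\epsilon$. This is (1).

For $I\subset\{1,\dots,k\}$, let $V^I_x$ be the span of the ranges of
$P_a(x)$, $a\in I$. A unit vector $v\in V^I_y$ equals
$\sum_{a\in I}P_a(y)v$, and $v-\sum_{b\notin I}P_b(x)v$ lies in $V^I_x$.
Therefore
\begin{equation}\label{eq:dist}
 \dist(v,V^I_x)\le\sum_{a\in I,\ b\notin I}\|P_b(x)P_a(y)\|.
\end{equation}

\subsection{The case of the filtration}

Take $I=\{1,\dots,i\}$, so that $V^I_x=F^i_x$. Each term of
\eqref{eq:dist} has $a\le i<b$, hence
$\chi_b-\chi_a\ge\chi_{i+1}-\chi_i$. Lemma~\ref{le:key} bounds it by
$C\,d(x,y)^{\nu\omega_i}$ for $x,y\in\Lambda_\epsilon$. Exchanging $x$ and
$y$, we obtain (2).

\subsection{The case of the splitting}

In the two-sided setting take $I=\{i\}$, so that $V^I_x=E^i_x$.
Lemma~\ref{le:key} again bounds each term of \eqref{eq:dist} by
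$C\,d(x,y)^{\nu\omega_i}$. Exchanging $x$ and $y$, we obtain (3). \qed

\section{Proofs of the lemmas}\label{sec:lemmata}

\begin{proof}[Proof of Lemma~\ref{le:blocks}]
The blocks increase with $\ell$. So it is enough to show that, for almost
every $x$, the bounds \eqref{eq:block} hold with $\ell=1$ once $|n|$ is
large.

Let $n\to+\infty$. The columns of $P_i(x)$ lie in $F^i_x$, so (O1) gives
the first bound. For the second, apply (O1) to the cocycle
$B=(A^*)^{-1}$, which also satisfies \eqref{eq:int}. Since
\[
 B^n(x)^*B^n(x)=\big(A^n(x)^*A^n(x)\big)^{-1},
\]
its limit matrix is $\Psi(x)^{-1}$. Hence the vectors of
$U^i_x\oplus\dots\oplus U^k_x=(F^{i-1}_x)^\perp$ grow under $B^n(x)$ at rate
at most $-\chi_i$. The columns of $P_i(x)^*$ are such vectors, because
$P_i(x)$ vanishes on $F^{i-1}_x$. As $B^n(x)P_i(x)^*$ is the adjoint of
$P_i(x)A^n(x)^{-1}$, the second bound follows.

We used only that $P_i(x)$ maps into the term of the filtration with
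exponent $\chi_i$ and vanishes on the preceding term. In the two-sided
setting the same is true for the backward cocycle and its exponent
$-\chi_i$. This gives both bounds as $n\to-\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}]
Put $\theta=e^{2\eta-|\chi_i-\chi_j|}$, so that $\theta L^{\nu\omega}<1$,
and set
\[
 T_n=P_j(x)A^n(x)^{-1}A^n(y)P_i(y).
\]
We must bound $T_0$. Let $J=\{n\ge0\}$ if $i<j$, and $J=\{n<0\}$ if $i>j$.
By \eqref{eq:block},
\begin{equation}\label{eq:decay}
 \|T_n\|\le\ell^2\theta^{|n|}\quad\text{for }n\in J\cup\{0\}.
\end{equation}
In particular $T_n\to0$ along $J$, so $T_0=\pm\sum_{n\in J}(T_n-T_{n+1})$.
The cocycle relation gives
\[
 T_n-T_{n+1}=P_j(x)A^{n+1}(x)^{-1}\big[A(f^nx)-A(f^ny)\big]A^n(y)P_i(y).
\]
For $n\in J$ we bound this difference in two ways. By \eqref{eq:decay},
its norm is at most $2\ell^2\theta^{|n|-1}$. By \eqref{eq:block} and the
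H\"older and Lipschitz hypotheses, its norm is at most
$\ell^2e^{\eta-\chi_j}\theta^{|n|}\cdot HL^{\nu|n|}d(x,y)^\nu$. Put
$C_0=\ell^2\max\{2/\theta,He^{\eta-\chi_j}\}$. Since
$\min\{1,t\}\le t^\omega$ for $t\ge0$,
\[
 \|T_n-T_{n+1}\|\le C_0\theta^{|n|}\min\big\{1,L^{\nu|n|}d(x,y)^\nu\big\}
 \le C_0(\theta L^{\nu\omega})^{|n|}d(x,y)^{\nu\omega}.
\]
Summing the geometric series proves the lemma, with
$C=C_0/(1-\theta L^{\nu\omega})$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Flows and vector bundle automorphisms}\label{sec:bundles}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Take $f=\varphi_1$ and the generator $A(\cdot,1)$. It satisfies
\eqref{eq:int}, because $A(x,1)^{-1}=A(\varphi_1x,-1)$. The exponents and
subspaces of the flow can be computed along integer times, so they are
those of this generator. The measure $\mu$ need not be ergodic for $f$.
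However, the proof of Theorem~\ref{thm:main} used ergodicity only to know
that the exponents are constant. Here they are constant because they are
invariant under the flow.
\end{proof}

Hypothesis \eqref{eq:adm} already concerns the iterates. For
Theorem~\ref{thm:bundle} we therefore skip the summation and stop at a
single time, as Brin does \cite{Br}.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Put $\eta=\epsilon_0/4$, $\theta=e^{-\epsilon_0/2}$ and
$K_1=Ke^{\eta+\max_i|\chi_i|}$. Fix $\kappa>0$ with
$K_1^{2\kappa}\le e^{\nu/2}$ and $\xi^{-2\kappa}\le e^{1/2}$. Let
$\tilde P_i$ and $\Lambda^\ell_\eta$ be the projections and blocks of
$\tilde A$, and set
\[
 P_i=S^{-1}\tilde P_iS,\qquad G=\{x:\|S(x)^{\pm1}\|\le\ell\}.
\]
If $x\in\Lambda^\ell_\eta\cap G$ and $f^nx\in G$, then \eqref{eq:block}
holds for $A$ and $P_i$ at time $n$, with $\ell^3$ in place of $\ell$.

Choose $\ell$ so that $\Lambda^\ell_\eta\cap G$ has measure greater than
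$\max\{1/2,1-\epsilon\}$. Birkhoff's theorem gives $m_0\ge1$ and a compact
set $\Lambda_\epsilon\subset\Lambda^\ell_\eta\cap G$, of measure at least
$1-\epsilon$ and on which $c(x)$ is defined, with the following property.
For $x\in\Lambda_\epsilon$ and $m\ge m_0$, more than half of the integers
$n\in[m,2m)$ satisfy $f^nx\in G$. In the two-sided setting we require the
same for $f^{-1}$.

Let $x,y\in\Lambda_\epsilon$ be distinct, and put $r=d(x,y)$ and
$m=\lfloor\kappa\log(1/r)\rfloor$. Choose $\delta(x)$ so that
$r<\delta(x)$ implies $m\ge m_0$ and $r<c(x)^2$. Let $i,j$ be as in
Lemma~\ref{le:key}. There is a time $n$, with the sign of $j-i$ and
$m\le|n|<2m$, at which both $f^nx$ and $f^ny$ lie in $G$. Since
$\xi^{|n|}\ge r^{1/2}$, the bound \eqref{eq:adm} applies at this time. From
\[
 P_j(x)P_i(y)=P_j(x)A^n(x)^{-1}
 \Big(A^n(y)+\big[A^n(x)-A^n(y)\big]\Big)P_i(y)
\]
we get
\[
 \|P_j(x)P_i(y)\|\le\ell^6\big(\theta^m+K_1^{2m}r^\nu\big)
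 \le\ell^6\big(\theta^{-1}r^{\kappa\epsilon_0/2}+r^{\nu/2}\big).
\]
The same bound on $A^n(x)-A^n(y)$ gives this estimate with $x$ and $y$
exchanged. Now \eqref{eq:dist} proves the theorem, with
$\alpha=\min\{\kappa\epsilon_0,\nu\}/2$.
\end{proof}

\section{Two examples}\label{sec:examples}

Let $f$ be the shift $(fx)_n=x_{n+1}$ on $M=\{0,1\}^\ZZ$, with the uniform
Bernoulli measure $\mu$. Given positive weights with $w_0=1$ and $w_n\to0$
as $|n|\to\infty$, set $d(x,y)=\sup_nw_n|x_n-y_n|$. Then $M$ is compact, and
$f$ has Lipschitz constant $\sup_nw_{n-1}/w_n$ when this is finite. For
$0<a\ne1$ consider the Lipschitz cocycle
\[
 A(x)=\begin{pmatrix}1&0\\x_0&a\end{pmatrix},
 \qquad\text{and put}\qquad
 s(x)=\begin{cases}
 -\sum_{n\ge0}a^{-n-1}x_n&\text{if }a>1,\\[2pt]
 \phantom{-}\sum_{n<0}a^{-n-1}x_n&\text{if }a<1.
 \end{cases}
\]
The function $s$ is bounded and satisfies $s(fx)=x_0+as(x)$. So the vector
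$(1,s(x))$ spans the Oseledets line of exponent $0$, and the other exponent
is $\log a$. The distance between these lines at $x$ and $y$ is comparable
to $|s(x)-s(y)|$.

Let $\tau_n$ flip the $n$th coordinate, and let $\mu(\Lambda)>0$.
Approximating $\Lambda$ by finite unions of cylinders shows that
$\mu(\Lambda\cap\tau_n\Lambda)\to\mu(\Lambda)$ as $|n|\to\infty$. Thus for
every large $|n|$ the set $\Lambda$ contains a pair $x$, $y=\tau_nx$. If
$x_n$ occurs in the series defining $s$, this pair satisfies
\begin{equation}\label{eq:pair}
 d(x,y)=w_n,\qquad |s(x)-s(y)|=a^{-n-1}.
\end{equation}

\begin{example}[The threshold is sharp]\label{ex:sharp}
Take $a>1$ and $w_n=L^{-|n|}$. Then $f^{\pm1}$ are $L$-Lipschitz, and
$(1,s(x))$ spans $F^1_x=E^1_x$. Suppose this line is $\alpha$-H\"older on a
set of positive measure. Letting $n\to+\infty$ in \eqref{eq:pair} gives
$\alpha\log L\le\log a=\chi_2-\chi_1$. So the threshold in
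\eqref{eq:omega} cannot be raised. Letting $L$ grow with $a$ fixed shows
that no H\"older exponent depends on the Lyapunov spectrum alone.
\end{example}

\begin{example}[The inverse must be Lipschitz]\label{ex:inverse}
Take $a=1/2$, with $w_n=2^{-n}$ for $n\ge0$ and $w_n=2^{-n^2}$ for $n<0$.
Then $f$ is a $2$-Lipschitz homeomorphism, and $(1,s(x))$ spans $E^2_x$.
For $n<0$, the pairs in \eqref{eq:pair} have $d(x,y)=2^{-n^2}$ and
$|s(x)-s(y)|=2^{1-|n|}$. Hence $E^2_x$ is not H\"older, with any exponent,
on any set of positive measure.
\end{example}

\end{document}
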